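\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{{\Bbbk}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\der}{\operatorname{Der}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\pol}{{\Bbbk[x_1,\dots,x_n]}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Jacobian and Dixmier properties of simple derivations]{On the Jacobian and Dixmier properties of simple derivations}
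\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a simple derivation of $\pol$, where $n\geq 2$ and $\K$ is algebraically closed of characteristic zero. We prove that a dominant rational self-map of $\A^n$ sending leaves of $D$ to leaves of $D$ is birational, and that it is an automorphism if it is polynomial. We deduce that every endomorphism of the simple ring $\pol[t;D]$ is an automorphism, and that the same holds for its division ring of fractions. The proofs rest on two results about foliations by curves in arbitrary dimension: there are only finitely many exceptional dicritical divisors and, unless the leaves are rational curves, a rational self-map preserving the foliation ramifies only along invariant divisors.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of characteristic zero, and all derivations and homomorphisms are $\K$-linear. A derivation $D$ of $R=\pol$ is \emph{simple} if $0$ and $R$ are its only stable ideals. Such a derivation defines a foliation of $\A^n$ by Zariski dense curves. It also defines a simple noetherian domain $R[t;D]$, in which $tf-ft=D(f)$ for $f\in R$ (see \cite{GW}).

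The group $\aut(D)$ of automorphisms of $R$ commuting with $D$ has been studied by several authors. It is trivial for $n=2$, by a theorem of Mendes and Pan \cite{MP}. For every $n\geq 2$, Montagard, Pan and Rittatore \cite{MPR} proved that its identity component is unipotent of dimension at most $n-2$. In the plane, Cousin, Mendes and Pan \cite{CMP} considered the larger groups of polynomial and birational symmetries of the foliation.

All these symmetries are invertible by definition, and it is natural to ask whether they have to be. This leads to analogues of two classical problems. An endomorphism of $R$ commuting with $D$ has constant nonzero Jacobian, so its invertibility is an instance of the Jacobian problem. On the noncommutative side, $R[t;D]$ is the Weyl algebra when $n=1$, and Dixmier \cite{Di} asked whether all its endomorphisms are automorphisms. We answer both questions for all simple derivations in at least two variables, even at the level of fields of fractions.

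\begin{defi}\label{defi:preserve}
Let $D$ be a nonzero derivation of a finitely generated field extension $K$ of $\K$. An endomorphism $\varphi$ of $K$ \emph{preserves the foliation of $D$} if $D\varphi=u\,\varphi D$ for some $u\in K^*$. We use the same words for an injective endomorphism of a domain with fraction field $K$.
\end{defi}

Geometrically, the dominant rational map defined by $\varphi$ sends leaves to leaves. Recall that $p\in R\setminus\{0\}$ is a \emph{Darboux polynomial} if $p$ divides $D(p)$.

\begin{thm}\label{thm:main}
Let $n\geq 2$ and let $D$ be a derivation of $R=\pol$ all of whose Darboux polynomials are constant, for instance a simple derivation. Then:

$(a)$ Every endomorphism of $\K(x_1,\dots,x_n)$ preserving the foliation of $D$ is an automorphism.

$(b)$ Every injective endomorphism $\varphi$ of $R$ preserving the foliation of $D$ is an automorphism, and $\varphi D\varphi^{-1}\in\K^*D$.

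$(c)$ Every injective endomorphism of $R[t;D]$ is an automorphism.

$(d)$ Every endomorphism of the division ring of fractions of $R[t;D]$ is an automorphism.

In particular, if $D$ is simple, then every endomorphism of $R$ commuting with $D$ lies in $\aut(D)$, and every endomorphism of $R[t;D]$ is an automorphism.
\end{thm}

Statements $(a)$, $(b)$ and $(d)$ fail for $n=1$, and the hypothesis on $D$ cannot be weakened to the absence of rational first integrals (Example \ref{exa:sharp}). For a simple derivation of any affine variety of dimension at least two, we show that the dominant endomorphisms preserving the foliation are finite \'etale covers (Theorem \ref{thm:finite}). Without a foliation, \'etale endomorphisms of smooth affine varieties need not be finite \cite{DP}. The question of \cite{MPR} on the connectedness of $\aut(D)$ is of a different nature, and we do not treat it.

The obstacle to proving $(b)$ is that trajectories may reach infinity in finite time. When they cross a divisor at infinity transversally, an \'etale map preserving $D$ could send that divisor to an ordinary hypersurface of $\A^n$, and no invariant subvariety would appear. We remove this obstacle with the following result, whose terms are defined in Section \ref{sec:prelim}.

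\begin{thm}\label{thm:dicritical}
Let $\calf$ be a foliation by curves on a normal variety $X$ of any dimension. Among the prime divisors of the field $\K(X)$ that are transverse to $\calf$, all but finitely many are hypersurfaces of $X$.
\end{thm}

Exceptional transverse divisors are usually called \emph{dicritical}. In dimensions two and three their finiteness can be deduced from the reduction of singularities of vector fields \cite{Se2,MPa}. Our proof does not use such a reduction.

The paper is organized as follows. Section \ref{sec:prelim} contains the local facts about transverse divisors, and Section \ref{sec:finiteness} the proof of Theorem \ref{thm:dicritical}.

In Section \ref{sec:endo} we show that a self-map of a foliation whose general leaf is not rational is unramified along every transverse divisor, and we deduce $(a)$ and $(b)$. For surfaces, the foliations invariant under a non-invertible rational map were classified by Favre and Pereira \cite{FP}.

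In Section \ref{sec:skew} we recover the foliation from the division ring, by means of a theorem of Skolem--Noether type, and we deduce $(c)$ and $(d)$. We close with examples.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be a finitely generated extension of $\K$, of transcendence degree $n\geq 1$. A \emph{model} of $K$ is a normal variety with function field $K$. A \emph{prime divisor} $E$ of $K$ is a discrete valuation ring $(\calo_E,\m_E)$ containing $\K$, with fraction field $K$, whose residue field $\K(E)$ has transcendence degree $n-1$. Hypersurfaces of a model are always irreducible, and we regard them as prime divisors. Any finite set of prime divisors consists of hypersurfaces of some smooth projective model, which may be chosen to dominate a given projective model. In a finite extension of $K$, the valuation rings over $E$ form a finite nonempty set of prime divisors.

\begin{defi}
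A \emph{foliation by curves} is a line $\calf=KD\subset\der(K)$. For a prime divisor $E$, let $\partial_E$ generate the $\calo_E$-module $\calf\cap\der(\calo_E)$. We say that $E$ is \emph{invariant} if $\partial_E(\m_E)\subset\m_E$, and \emph{transverse} otherwise. If $D=g\partial_E$, we put $\ord_ED=\ord_Eg$.
\end{defi}

\begin{rem}\label{rem:basic}
(1) If $D$ is a derivation of a normal affine algebra $A$, then the ideal of an invariant hypersurface of $\spec A$ is $D$-stable. So there is no invariant hypersurface if $D$ is simple, or if $A=R$ and all Darboux polynomials are constant. In the latter case the $D(x_i)$ are coprime, since a common factor is a Darboux polynomial.

\noindent(2) If some model has no invariant hypersurface, then the field of constants $K^D$ equals $\K$, because general level sets of a first integral are invariant. If $K^D=\K$ and $n\geq2$, then the general leaf is not an algebraic curve.
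\end{rem}

\begin{lem}\label{lem:ram}
Let $K'$ be a finite extension of $K$, to which we extend $D$. Let $E'$ be a prime divisor of $K'$ over $E$, with ramification index $e$. Then $E'$ is transverse if and only if $E$ is, and
\[
\ord_{E'}D=\begin{cases} e\ord_ED&\text{if $E$ is invariant,}\\ e\ord_ED-(e-1)&\text{if $E$ is transverse.}\end{cases}
\]
\end{lem}

\begin{proof}
Let $\pi,\pi'$ be uniformizers, and let $z_1,\dots,z_{n-1}\in\calo_E$ lift a transcendence basis of $\K(E)$. The $dz_i$ together with $d\pi$ form a basis of $\Omega_{\calo_E/\K}$, and together with $d\pi'$ a basis of $\Omega_{\calo_{E'}/\K}$. As $\pi/\pi'^e$ is a unit, the families $(dz_i,d\pi/\pi)$ and $(dz_i,d\pi'/\pi')$ span the same $\calo_{E'}$-module.

Choose $\theta\in\calf$ so that the $\theta z_i$ and $\theta\pi/\pi$ lie in $\calo_E$ and one of them is a unit. If some $\theta z_i$ is a unit, we may take $\partial_E=\partial_{E'}=\theta$, and both divisors are invariant. Otherwise $\theta\pi/\pi$ and $\theta\pi'/\pi'$ are units. Then we may take $\partial_E=\theta/\pi$ and $\partial_{E'}=\theta/\pi'$, and both divisors are transverse. The formulas follow.
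\end{proof}

Let $E$ be transverse, with uniformizer $\pi$, and normalize $\partial_E$ by $\partial_E\pi=1$. The homomorphism $f\mapsto\sum_j(-\pi)^j\partial_E^jf/j!$ maps the completion $\widehat\calo_E$ onto a coefficient field killed by $\partial_E$. Thus
\begin{equation}\label{eq:flowbox}
\widehat\calo_E=\K(E)[[\pi]],\qquad \partial_E=d/d\pi .
\end{equation}

\begin{lem}\label{lem:regular}
Let $\spec A$ be an affine model, and let $\partial\in\calf$ satisfy $\partial(A)\subset A$ and $1\in\partial(A)$. Then a transverse prime divisor $E$ with $A\subset\calo_E$ is a hypersurface of $\spec A$.
\end{lem}

\begin{proof}
We use \eqref{eq:flowbox}, and write $\bar f$ for the constant term of $f$. Take $s\in A$ with $\partial s=1$ and put $\tau=s-\bar s$. For $f\in A$, the series $\sum_j(-\tau)^j\partial^jf/j!$ converges, is killed by $\partial$ and has constant term $\bar f$. So it equals $\bar f$, and inverting this relation gives $f=\sum_j\overline{\partial^jf}\,\tau^j/j!$. Hence $K\subset\kappa((\tau))$, where $\kappa$ is the fraction field of $A/(A\cap\m_E)$. It follows that $\K(E)=\kappa$. Therefore $A\cap\m_E$ has height one, and $\calo_E$ is the localization of $A$ at this ideal.
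\end{proof}

\section{Transverse divisors of a derivation: finiteness}\label{sec:finiteness}

Fix $x\in K^*$, and let $\calt$ be the set of transverse prime divisors $E$ with $\ord_Ex>0$. The main step is to prove that $\calt$ is finite, so we assume that it is not empty. Then $Dx\neq0$ by \eqref{eq:flowbox}, and there is a unique $\theta\in\calf$ with $\theta x=x$.

For $E\in\calt$, let $C_E$ be an algebraic closure of $\K(E)$. A suitable root of $x$ is a uniformizer of $C_E[[\pi]]$. So \eqref{eq:flowbox} gives an embedding in the field of Puiseux series
\[
K\subset\calp_E=\bigcup_{m\geq1}C_E((x^{1/m})),\qquad \theta=x\,\frac{d}{dx}.
\]
We denote by $v_E$ the valuation of $\calp_E$, with $v_E(x)=1$.

\subsection{The linearized equation}

Let the $\K$-derivations of $C_E$ act on $\calp_E$ coefficientwise. Together with $\theta$, they span an $n$-dimensional $C_E$-vector space $W_E$ of derivations of $\calp_E$ commuting with $\theta$.

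Let $z_1,\dots,z_{n-1}\in\calo_E$ lift a transcendence basis of $C_E$, let $\xi_1,\dots,\xi_{n-1}$ be the dual basis of $\der(C_E)$, and put $\xi_n=\theta$. For $i,j<n$ we have $v_E(\xi_iz_j-\delta_{ij})>0$ and $\xi_ix=0$, while $\xi_nx=x$. Consequently
\begin{equation}\label{eq:basis}
\xi_1,\dots,\xi_n\ \text{ induce a $\calp_E$-basis of }\operatorname{Hom}_K(\Omega_{K/\K},\calp_E).
\end{equation}

The derivation $\theta$ acts on $\Omega_{K/\K}$ by $\theta(a\,db)=\theta(a)\,db+a\,d(\theta b)$. For $g\in K\setminus\K$, let
\[
L_g=\theta^r+a_{r-1}\theta^{r-1}+\dots+a_0,\qquad a_j\in K,
\]
be the monic operator of least order annihilating $dg$. Notice that it does not depend on $E$.

\begin{lem}\label{lem:exponents}
Let $E\in\calt$. The nonzero elements of $\{\xi g:\xi\in W_E\}$ have exactly $r$ distinct valuations $\rho_1,\dots,\rho_r$. The $a_j$ lie in $\calo_E$, and their residues satisfy
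\[
T^r+\bar a_{r-1}T^{r-1}+\dots+\bar a_0=(T-\rho_1)\cdots(T-\rho_r).
\]
\end{lem}

\begin{proof}
Since $\xi$ commutes with $\theta$, we have $L_g(\xi g)=0$. So the $\xi g$ form a $C_E$-space of dimension at most $r$. The forms $dg,\dots,\theta^{r-1}dg$ are independent, so by \eqref{eq:basis} the matrix $(\theta^j\xi_ig)$, with $0\leq j<r$ and $1\leq i\leq n$, has rank $r$. Hence the dimension is $r$. Choose a basis $y_1,\dots,y_r$ with distinct valuations $\rho_1,\dots,\rho_r$.

The element $b_1=\theta y_1/y_1$ has residue $\rho_1$. The operator $\theta-b_1$ kills $y_1$ and preserves the valuations of the other $y_j$. Repeating this, we obtain an operator $(\theta-b_r)\cdots(\theta-b_1)$ killing all the $y_j$, where $b_j$ has residue $\rho_j$. It must equal $L_g$. Since $\theta$ maps the valuation ring of $\calp_E$ into its maximal ideal, the result follows.
\end{proof}

\begin{lem}\label{lem:values}
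For each $g\in K$, there are only finitely many $\lambda\in\K$ such that $v_E(g-\lambda)>0$ for some $E\in\calt$.
\end{lem}

\begin{proof}
We may assume $g\notin\K$. If $v_E(g-\lambda)>0$, then $v_E(\xi g)>0$ for all $\xi\in W_E$. By Lemma \ref{lem:exponents}, $a_0$ is a unit of $\calo_E$. Moreover $\theta^jg\in\m_E$ for $j\geq1$.

Take a smooth projective model on which $g,\theta g,\dots,\theta^rg$ and the $a_j$ define morphisms to $\mathbb P^1$. Let $U$ be the open set where they are all regular and $a_0$ does not vanish, and let $Z\subset U$ be the reduced zero locus of $\theta g,\dots,\theta^rg$. The center of each $E$ as above is a point of the scheme $Z$, at which $g$ takes the value $\lambda$. As $\Omega_U$ is locally free, the relation
\[
d(\theta^rg)+a_{r-1}\,d(\theta^{r-1}g)+\dots+a_0\,dg=0
\]
holds on all of $U$. Its restriction to the smooth locus of $Z$ reads $dg=0$. So $g$ is constant on each of the finitely many irreducible components of $Z$.
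\end{proof}

\begin{cor}\label{cor:values}
$(a)$ For $f\in K^*$, the set $\{v_E(f):E\in\calt\}$ is finite.

$(b)$ For $g\in K$, there is a number $N$ such that $v_E(\xi g)\leq N$ whenever $E\in\calt$, $\xi\in W_E$ and $\xi g\neq0$.
\end{cor}

\begin{proof}
The residue of $\theta f/f$ at $E$ is the rational number $v_E(f)$, so $(a)$ follows from Lemma \ref{lem:values}. The residues of the coefficients of $L_g$ are also rational. Hence the polynomial in Lemma \ref{lem:exponents} ranges over a finite set, which gives $(b)$.
\end{proof}

\subsection{Finiteness of the set of transverse zeros}

The first step of the next proof is in the spirit of the work of Grigoriev and Singer \cite{GS} on the exponents of series solutions of differential equations.

\begin{pro}\label{pro:finite}
The set $\calt$ is finite.
\end{pro}

\begin{proof}
Suppose not, and fix a non-principal ultrafilter on $\calt$, to which the words ``almost all'' will refer. By Corollary \ref{cor:values}, each $f\in K^*$ has a value $v(f)\in\Q$ such that $v_E(f)=v(f)$ for almost all $E$.

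Given $y\in K^*$, put $y_1=y$ and, as long as $y_m\neq0$,
\[
\gamma_m=v(y_m),\qquad y_{m+1}=(\theta-\gamma_m)y_m .
\]
For each $m$, the following holds for almost all $E$:
\begin{itemize}
\item[$(*_m)$] $\gamma_1<\dots<\gamma_m$ are the first $m$ exponents of $y\in\calp_E$ and, for $l\leq m$, the leading coefficient of $y_l$ is a nonzero rational multiple of the coefficient of $x^{\gamma_l}$ in $y$.
\end{itemize}
If moreover $y_{m+1}=0$, then $y$ has no further exponent.

\smallskip
\emph{Step 1. The sequence $(\gamma_m)$ is finite or tends to infinity.}

Assume that it is infinite and bounded. Let $P\in\K[Y_0,\dots,Y_n]$ be a nonzero polynomial of least degree vanishing at $\mathbf y=(y,\theta y,\dots,\theta^ny)$. For a multi-index $\beta$ put $p_\beta=(\partial^\beta P)(\mathbf y)$. For $\beta\neq0$, we have $p_\beta\neq0$ whenever $\partial^\beta P\neq0$. Let $B$ be the finite set of those $\beta$ for which $\partial^\beta P$ is not constant; it contains $0$. For $\beta\in B$ set
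\[
\mu_\beta=\min_{0\leq j\leq n}v(p_{\beta+e_j})\in\Q ,
\]
where $e_0,\dots,e_n$ are the unit vectors and $v(0)=\infty$.

Let $\Gamma_m\subset\Q$ be the group generated by $\gamma_1,\dots,\gamma_{m-1}$ and the values of the nonzero $p_\beta$. Finitely generated subgroups of $\Q$ are discrete, so $\gamma_m\notin\Gamma_m$ for infinitely many $m$. Select $n|B|+1$ such indices. Choose one $E$ satisfying $(*_m)$ for all of them, and such that $v_E(p_\beta)=v(p_\beta)$ for all $\beta$. For $\beta\in B$, let $c_{\beta j}$ be the coefficient of $x^{\mu_\beta}$ in $p_{\beta+e_j}$. The polynomial $\chi_\beta(T)=\sum_jc_{\beta j}T^j$ is nonzero and has degree at most $n$. So, for one of the selected indices $m$, the number $\gamma=\gamma_m$ is a root of no $\chi_\beta$.

Take a character $\zeta:\Q\to C_E^*$, trivial on $\Gamma_m$, with $\zeta(\gamma)\neq1$. The substitution $x^q\mapsto\zeta(q)x^q$ is a $C_E$-automorphism $\sigma$ of $\calp_E$ commuting with $\theta$, and $h=\sigma y-y$ has valuation $\gamma$. We claim that
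\begin{equation}\label{eq:move}
v_E(\sigma p_\beta-p_\beta)=\mu_\beta+\gamma\qquad\text{for all }\beta\in B.
\end{equation}
We argue by descending induction on $|\beta|$. With $\mathbf h=(h,\theta h,\dots,\theta^nh)$, Taylor's formula gives
\[
\sigma p_\beta-p_\beta=\sum_{\alpha\neq0}p_{\beta+\alpha}\,\mathbf h^\alpha/\alpha! .
\]
The terms with $|\alpha|=1$ add up to a series with leading term $\chi_\beta(\gamma)\,c\,x^{\mu_\beta+\gamma}$, where $c$ is the leading coefficient of $h$. If $\beta'\in B$ and $|\beta'|>|\beta|$, then $\sigma$ fixes the leading term of $p_{\beta'}$. So \eqref{eq:move} for $\beta'$ yields $v(p_{\beta'+e_j})+\gamma>v(p_{\beta'})$ for every $j$. Applying this inequality $|\alpha|-1$ times, we get
\[
v(p_{\beta+\alpha})+|\alpha|\gamma>\mu_\beta+\gamma\qquad\text{if }|\alpha|\geq2\text{ and }p_{\beta+\alpha}\neq0 .
\]
This proves \eqref{eq:move}. For $\beta=0$ it contradicts $p_0=0$.

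\smallskip
\emph{Step 2. Conclusion.}

Let $Y$ be a transcendence basis of $K$ over $\K(x)$, and let $N$ be as in Corollary \ref{cor:values}$(b)$ for all the elements of $Y$. By Step 1 there are only finitely many elements $y_m$ with $y\in Y$ and $v(y_m)\leq N$. Call them $w_1,\dots,w_s$. For almost all $E$, their leading coefficients generate over $\K$ a field $C'_E\subset C_E$ containing the coefficient of $x^q$ in $y$, for all $q\leq N$ and $y\in Y$.

If $\xi\in\der(C_E)$ vanishes on $C'_E$, then $v_E(\xi y)>N$, and hence $\xi y=0$, for every $y\in Y$. As $\xi x=0$, the derivation $\xi$ vanishes on $K$, and $\xi=0$ by \eqref{eq:basis}. So $C'_E$ has transcendence degree $n-1$.

Let $d$ be a common denominator of the $v(w_j)$, and put $z_j=w_j^d/x^{dv(w_j)}\in K$. After renumbering, $z_1,\dots,z_{n-1}$ have algebraically independent residues at almost all $E$. For all these $E$, the restriction of $v_E$ to $\K(z_1,\dots,z_{n-1})(x)$ is the $x$-adic valuation. But $K$ is a finite extension of this field, so that valuation has only finitely many extensions to $K$. This is a contradiction.
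\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dicritical}]
Choose $s\in K$ with $Ds\neq0$ and put $\partial=D/Ds$. Shrinking $X$ removes only finitely many hypersurfaces. So we may assume that $X=\spec A$, where $A=\K[f_1,\dots,f_m]$ contains $s$ and is stable under $\partial$. By Lemma \ref{lem:regular}, a transverse prime divisor that is not a hypersurface of $X$ is a zero of some $1/f_j$. Now apply Proposition \ref{pro:finite} to each $x=1/f_j$.
\end{proof}

\section{Endomorphisms preserving the foliation of a derivation}\label{sec:endo}

Let $\varphi$ be an endomorphism of $K$ with $D\varphi=u\,\varphi D$. For a prime divisor $E$, denote by $\varphi_*E$ the prime divisor with ring $\varphi^{-1}(\calo_E)$, and by $e_\varphi(E)$ the ramification index of $E$ over $\varphi(K)$. The map $\varphi_*$ is surjective. The derivation $\varphi D\varphi^{-1}$ of $\varphi(K)$ extends to $D/u\in\calf$. So, by Lemma \ref{lem:ram}, $E$ is transverse if and only if $\varphi_*E$ is.

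\subsection{Rational self-maps}

On a smooth projective model $Y$, the canonical class of $\calf$ is represented by the divisor
\[
K_Y(D)=-\sum_{E\subset Y}(\ord_ED)\,E .
\]
We use the following theorem of Bogomolov--McQuillan and Campana--P\u aun: \emph{if this class is not pseudo-effective, then the general leaf of $\calf$ is a rational curve}. See \cite{BM}, or \cite[Theorem 1.1]{CP} combined with the duality of \cite{BDPP}. The statement passes from $\mathbb C$ to $\K$ by the Lefschetz principle.

\begin{thm}\label{thm:unramified}
Assume that the general leaf of $\calf$ is not a rational curve. If $\varphi$ preserves $\calf$, then $e_\varphi(E)=1$ for every transverse prime divisor $E$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:dicritical}, there is a smooth projective model $X$ on which every transverse prime divisor is a hypersurface. We measure degrees with a fixed very ample class on $X$. We first show that, for every $\psi$ preserving $\calf$,
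\begin{equation}\label{eq:hurwitz}
\sum_{E\text{ transverse}}\bigl(e_\psi(E)-1\bigr)\leq\deg K_X(D).
\end{equation}

The rational map $X\dashrightarrow X$ defined by $\psi$ contracts only finitely many hypersurfaces. So there is a smooth projective model $Y$ on which $\psi_*E$ is a hypersurface for every hypersurface $E$ of $X$. Resolve the map $X\dashrightarrow Y$ defined by $\psi$ by morphisms $p:Z\to X$ and $q:Z\to Y$, with $Z$ smooth and projective and $p$ birational. If $D\psi=u\,\psi D$, then Lemma \ref{lem:ram} gives
\[
K_X(D/u)=p_*q^*K_Y(D)+\sum_{E\text{ transverse}}\bigl(e_\psi(E)-1\bigr)E .
\]
The left side is linearly equivalent to $K_X(D)$, and $p_*q^*K_Y(D)$ is pseudo-effective. Taking degrees proves \eqref{eq:hurwitz}.

Suppose now that $E_0$ is transverse and $e_\varphi(E_0)>1$. Choose prime divisors $E_j$ with $\varphi_*E_j=E_{j-1}$ for $j\geq1$. They are transverse, and $\varphi^m$ ramifies at $E_0,\dots,E_{m-1}$. If the $E_j$ are distinct, then \eqref{eq:hurwitz} fails for $\psi=\varphi^m$ with $m$ large. Otherwise $E_0$ is periodic under $\varphi_*$. Then $e_{\varphi^m}(E_0)$ tends to infinity, and \eqref{eq:hurwitz} fails again.
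\end{proof}

\begin{cor}\label{cor:etale}
Let $X$ be a smooth model of dimension $n\geq2$ without invariant hypersurface, and let $\varphi$ preserve $\calf$. Then the normalization of $X$ in the finite extension $\varphi:K\to K$ is an \'etale cover of $X$. If $X$ is algebraically simply connected, then $\varphi$ is an automorphism of $K$.
\end{cor}

\begin{proof}
By Remark \ref{rem:basic} and Theorem \ref{thm:unramified}, the normalization is unramified in codimension one. It is \'etale by purity of the branch locus.
\end{proof}

\subsection{Endomorphisms of affine varieties}

\begin{thm}\label{thm:finite}
Let $X=\spec A$ be a normal affine variety with a foliation by curves $\calf$, and let $\varphi$ be an injective endomorphism of $A$ preserving $\calf$. Then the morphism $X\to X$ defined by $\varphi$ is finite over the generic point of each transverse hypersurface.

If $X$ has no invariant hypersurface, then this morphism is finite. If moreover $X$ is smooth and $\dim X\geq2$, then it is finite and \'etale.
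\end{thm}

\begin{proof}
Let $\Sigma$ be the set of transverse prime divisors $E$ with $A\not\subset\calo_E$. It is finite by Theorem \ref{thm:dicritical}. From $\varphi(A)\subset A$ we get $\varphi_*^{-1}(\Sigma)\subset\Sigma$. Since $\varphi_*$ is surjective, this inclusion of finite sets is an equality. Hence $A\subset\calo_E$ whenever $\varphi_*E$ is a transverse hypersurface of $X$.

For a hypersurface $H$ of $X$, the integral closure of $\varphi(\calo_H)$ in $K$ is the intersection of the $\calo_E$ with $\varphi_*E=H$. So it contains $A$ when $H$ is transverse, which is the first assertion. The integral closure of $\varphi(A)$ in $K$ is the intersection of these rings over all $H$. If every $H$ is transverse, it therefore equals $A$, and the morphism is finite. The last assertion follows from Corollary \ref{cor:etale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(a)$ and $(b)$]
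The space $\A^n$ is simply connected and, by Remark \ref{rem:basic}, has no invariant hypersurface. So Corollary \ref{cor:etale} gives $(a)$. In $(b)$, the map is birational by $(a)$ and finite by Theorem \ref{thm:finite}, so it is an automorphism. The derivations $D$ and $\varphi D\varphi^{-1}$ are proportional and both have coprime coefficients, so their ratio is constant.

Finally, the kernel of an endomorphism commuting with $D$ is a proper $D$-stable ideal, and it vanishes if $D$ is simple.
\end{proof}

\section{Endomorphisms of skew polynomial rings}\label{sec:skew}

In this section we assume $K^D=\K$. We put $S=K[t;D]$ and denote its division ring of fractions by $Q=K(t;D)$. The ring $S$ is a left and right Euclidean domain, and any two nonzero left $S$-submodules of $Q$ have nonzero intersection.

The degree in $t$ extends to $Q$, is additive on products, and so is invariant under conjugation. Every nonzero $q\in Q$ has a leading term $ct^d$, with $c\in K^*$ and $d\in\mathbb Z$. For $h\in K$,
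\begin{equation}\label{eq:bracket}
[q,h]=d\,c\,D(h)\,t^{d-1}+\text{terms of lower degree}.
\end{equation}
We also recall that the endomorphisms of an $r$-dimensional differential module over a differential field form an algebra of dimension at most $r^2$ over the constants.

\subsection{Centralizers in $K(t;D)$}

\begin{lem}\label{lem:bracket}
Let $h\in K\setminus\K$ and $q\in Q$. If $[q,h]\in K$, then $q\in Kt+K$. If $[q,h]=0$, then $q\in K$.
\end{lem}

\begin{proof}
By \eqref{eq:bracket} we have $\deg q\leq1$. Write $q=wt+a+q'$, with $w,a\in K$ and $\deg q'<0$. Then $[q',h]=[q,h]-wD(h)$ lies in $K$. By \eqref{eq:bracket}, this forces $q'=0$ and $[q,h]=wD(h)$.
\end{proof}

The next result belongs to the family of Burchnall--Chaundy theorems. See \cite{Am} for differential operators and \cite{CHIY} for their quotients. As in the classical case, we let the centralizer act on an eigenmodule with generic eigenvalue.

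\begin{pro}\label{pro:centralizer}
Let $f\in Q\setminus\K$. Either $f$ is conjugate in $Q$ to an element of $K$, or its centralizer in $Q$ has finite dimension over $\K(f)$.
\end{pro}

\begin{proof}
Assume that $f$ is not conjugate to an element of $K$. Consider the pairs $(a,b)$ of nonzero elements of $S$ such that $a^{-1}b$ is conjugate to $f$. Let $r$ be the least value of $\max(\deg a,\deg b)$, and call \emph{minimal} a pair that attains it. Let $\lambda$ be a central indeterminate.

\smallskip
\emph{Step 1. If $(a,b)$ is minimal and $M$ is a left $S$-module, then $a\lambda-b$ kills no nonzero element of $M[\lambda]$.}

Otherwise, choose a minimal pair and a nonzero solution $\eta=\sum_j\eta_j\lambda^j$ whose degree in $\lambda$ is least among all such choices. Then $\eta_0\neq0$ and $b\eta_0=0$. So the annihilator of $\eta_0$ is $Sc$ with $\deg c\geq1$, and $b=b'c$ for some $b'\in S$.

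If $a\eta_0=0$, then $a=a'c$, and $a'^{-1}b'=c(a^{-1}b)c^{-1}$ contradicts the definition of $r$. So $a\eta_0\neq0$. It follows that $c\eta\neq0$, since otherwise $\lambda a\eta=b\eta=0$.

Take a common left multiple $a_1c=c_1a\neq0$ with $\deg a_1\leq\deg a$ and $\deg c_1\leq\deg c$, and put $b_1=c_1b'$. Then $a_1^{-1}b_1=c(a^{-1}b)c^{-1}$, so $(a_1,b_1)$ is minimal. Moreover
\[
(a_1\lambda-b_1)\,c\eta=c_1(a\lambda-b)\eta=0 .
\]
Thus $c\eta/\lambda\in M[\lambda]$ is a nonzero solution of smaller degree, a contradiction.

\smallskip
After conjugation, we now assume that $f=a^{-1}b$ with $(a,b)$ minimal. Let $\cald=S\otimes_\K\K(\lambda)$. We view $Q$ as a left $\cald$-module, where $S$ acts by left multiplication and $\lambda$ by right multiplication by $f$. Let $N=\cald\cdot1\subset Q$, and let $J\subset\cald$ be the annihilator of $1$. It contains $a\lambda-b$.

\smallskip
\emph{Step 2. The $\cald$-module $N$ is simple.}

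Let $I\supset J$ be a maximal left ideal, and suppose that $I\neq J$. Then $\cald/I$ is the quotient of $N\subset Q$ by a nonzero submodule, so it is a torsion $S$-module. It therefore contains a simple $S$-module $M$, of finite dimension over $K$. The division algebra $\operatorname{End}_S(M)$ has finite dimension over $K^D=\K$, so it equals $\K$. By the density theorem, $M\otimes_\K\K(\lambda)$ is a simple $\cald$-module. Hence its natural map to $\cald/I$ is an isomorphism. The class of $1$ is killed by $a\lambda-b$, and clearing denominators contradicts Step 1.

\smallskip
\emph{Step 3. The module $N$ is torsion free over $B=K\otimes_\K\K(\lambda)$.}

Otherwise there is $q\in Q^*$ such that $V=\sum_{i\geq0}Kqf^i$ has finite dimension as a left $K$-vector space. Elements of distinct degrees are linearly independent, so only finitely many degrees occur in $V$. Since $Vf\subset V$, we get $\deg f=0$. The elements of least degree in $V$ form, with $0$, a line $Kq'$. Hence $q'f\in Kq'$, and $f$ is conjugate to an element of $K$, contrary to our assumption.

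\smallskip
By Step 3, $N$ embeds in $N'=K(\lambda)\otimes_BN$. This is a differential module over $K(\lambda)$, generated by an element killed by $a\lambda-b$, so its dimension is at most $r$. The constants of $K(\lambda)$ are $\K(\lambda)$. Thus $\operatorname{End}(N')$ has dimension at most $r^2$ over $\K(\lambda)$.

If $g\in Q^*$ commutes with $f$, then $Ng$ is a simple $\cald$-submodule of $Q$. It meets $N$, so $Ng=N$. Therefore the centralizer of $f$ acts faithfully on $N$, and hence on $N'$, by right multiplication. Since $\K(f)$ acts as $\K(\lambda)$, the centralizer has dimension at most $r^2$ over $\K(f)$.
\end{proof}

\begin{thm}\label{thm:skolem}
Let $(K,D)$ and $(K',D')$ be differential fields, finitely generated as fields over $\K$, both with field of constants $\K$. Assume that $K$ has transcendence degree at least $2$. Then every homomorphism $\psi:K(t;D)\to K'(t;D')$, after composition with an inner automorphism of the target, has the form
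\[
\psi|_K=\varphi,\qquad\psi(t)=wt+a ,
\]
where $\varphi:K\to K'$ is a field homomorphism, $w\in K'^*$, $a\in K'$ and $\varphi D=w\,D'\varphi$.

In particular, the two division rings are isomorphic if and only if the foliations of $D$ and $D'$ are birationally equivalent.
\end{thm}

\begin{proof}
Let $f\in K\setminus\K$. The centralizer of $\psi(f)$ contains $\psi(K)$, which has infinite dimension over $\K(\psi(f))$. By Proposition \ref{pro:centralizer}, we may assume that $h=\psi(f)$ lies in $K'\setminus\K$. Lemma \ref{lem:bracket} then gives $\psi(K)\subset K'$. Since $[\psi(t),h]=\psi(Df)$ is a nonzero element of $K'$, the same lemma gives $\psi(t)=wt+a$ with $w\neq0$. Applying $\psi$ to $[t,g]=Dg$, for $g\in K$, we get $\varphi D=wD'\varphi$.

Conversely, any such triple $(\varphi,w,a)$ defines a homomorphism $\psi$. If $\varphi$ is onto, then so is $\psi$. If $\psi$ is onto, then it maps the centralizer $K$ of $f$ onto the centralizer $K'$ of $h$. This proves the last assertion.
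\end{proof}

\subsection{The Dixmier property}

\begin{proof}[Proof of Theorem \ref{thm:main} $(c)$ and $(d)$]
Let $K=\K(x_1,\dots,x_n)$. We have $K^D=\K$ by Remark \ref{rem:basic}. Given an endomorphism of $Q$, the map $\varphi$ of Theorem \ref{thm:skolem} preserves the foliation of $D$. It is onto by $(a)$, and $(d)$ follows.

An injective endomorphism $\psi$ of $R[t;D]$ extends to $Q$. By Theorem \ref{thm:skolem} it preserves degrees, since inner automorphisms do. So $\psi$ restricts to an injective endomorphism $\varphi$ of $R$, and $\psi(t)=wt+a$ with $w,a\in R$ and $\varphi D=wD\varphi$. By $(b)$, $\varphi$ is an automorphism and $w\in\K^*$. This proves $(c)$.

If $D$ is simple, then the ring $R[t;D]$ is simple, so all its endomorphisms are injective.
\end{proof}

\begin{rem}
The proof also gives
\[
\aut\bigl(R[t;D]\bigr)\cong(R,+)\rtimes\{\varphi\in\aut(R):\varphi D\varphi^{-1}\in\K^*D\}.
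\]
Under this isomorphism, the group $\aut(D)$ studied in \cite{MP,MPR} is the stabilizer of $t$.
\end{rem}

\begin{cor}\label{cor:affine}
Let $D$ be a simple derivation of an affine domain $A$ of dimension at least $2$. Every endomorphism $\psi$ of $A[t;D]$ restricts to a finite \'etale endomorphism of $A$, and $\psi(t)\in A^*t+A$. If $\spec A$ has finite \'etale fundamental group or nonzero Euler characteristic, then $\psi$ is an automorphism.
\end{cor}

\begin{proof}
The variety $\spec A$ is smooth, because the ideal of its singular locus is $D$-stable \cite{Se1}. As above, $\psi$ is injective and restricts to an endomorphism $\varphi$ of $A$, and $\psi(t)=wt+a$ with $w,a\in A$ and $\varphi D=wD\varphi$. By Theorem \ref{thm:finite}, $\varphi$ is finite and \'etale. The set $D(A)$ generates the unit ideal and $\varphi(D(A))\subset wA$, so $w$ is a unit. Under either of the last two hypotheses, a finite \'etale self-cover of $\spec A$ has degree one.
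\end{proof}

\subsection{On the hypotheses}

\begin{exa}\label{exa:sharp}
(1) Let $n=1$ and $D=d/dx$. The map $x\mapsto x^2$ preserves the foliation. The formulas $x\mapsto x^2$, $t\mapsto(2x)^{-1}t$ define an endomorphism of $\K(x)(t;D)$. It is not onto, because its image is fixed by $(x,t)\mapsto(-x,-t)$.

\noindent(2) Let $D=x\,\partial/\partial x+xy\,\partial/\partial y$. Its formal trajectory through a point $(x_0,y_0)$ with $x_0y_0\neq0$ is $x=x_0e^s$, $y=y_0e^{x-x_0}$, which is Zariski dense. So $D$ has no nonconstant rational first integral, and it is simple on $\K[x^{\pm1},y^{\pm1}]$. It commutes with the endomorphism $x\mapsto2x$, $y\mapsto y^2$, which has degree two. Hence Darboux polynomials must be excluded in Theorem \ref{thm:main}, and some topological hypothesis is needed in Corollary \ref{cor:affine}.
\end{exa}

\begin{rem}
It matters that the same foliation appears at the source and at the target. Let $D$ be simple, and let $\varphi$ be any endomorphism of $R$ with constant nonzero Jacobian. There is a derivation $D'$ of $R$ with $D'\varphi=\varphi D$. It is simple, because a nonzero ideal of $R$ has nonzero inverse image under $\varphi$. So every such $\varphi$ intertwines two simple derivations. Theorem \ref{thm:main} says that $\varphi$ is invertible exactly when $D'$ is conjugate to $D$.
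\end{rem}

\end{document}
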